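\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\BB}{\mathbb B}
\newcommand{\bi}{\mathbf i}

\begin{document}
\title{Keys on all components of tensor products of Kac-Moody crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacon and Lecouvey used combinatorial $R$-matrices to compute the Keys on the
principal component of a tensor product of highest weight crystals. We prove that
on every component, and for every symmetrizable Kac-Moody algebra, the right Key
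of $u$ is a prefix of that of $u\otimes v$. This gives a rule without
$R$-matrices which produces both Keys while raising a vertex in the least
possible number of steps. It also determines the components on which the
$R$-matrix formula survives. The theorem extends to perfect crystals, and yields
the Key maps on Young walls and on Kyoto paths of any level in the nonexceptional
affine types.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mathfrak g$ be a symmetrizable Kac-Moody algebra with Weyl group $W$. The
crystal $B(\nu)$ of an integrable highest weight module is filtered by its
Demazure crystals $B_w(\nu)$, $w\in W$ \cite{K1,L1}. For each vertex $b$ there is
a least element $\kappa(b)\in W$ such that $b\in B_{\kappa(b)}(\nu)$. The extremal
vertex of weight $\kappa(b)\nu$ is the right Key of $b$, and a left Key plays the
same role for the opposite Demazure crystals. On a Lakshmibai-Seshadri path, the
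Keys are the initial and final directions. In the other realizations of $B(\nu)$
they have to be computed.

In finite type $A$, this was done by Lascoux and Sch\"utzenberger \cite{LS} with
the Jeu de Taquin. Jacon and Lecouvey \cite[Theorem 3.6]{JL} extended their
procedure to all Kac-Moody algebras. If $u\otimes v$ lies in the principal
component $B(\lambda+\mu)$ of $B(\lambda)\otimes B(\mu)$, and the combinatorial
$R$-matrix sends it to $\widetilde v\otimes\widetilde u$, then its right Key is
the tensor product of those of $u$ and $\widetilde v$. This theorem says nothing
about the other components. It also needs the $R$-matrices and the Keys of the
fundamental crystals as input, and its authors ask for these in the combinatorial
models of \cite{HK} for the general affine types.

Further methods are known for tableaux of type $A$ (lattice models \cite{BBBG},
Deodhar lifts \cite{KRV}) and of type $C$ \cite{Sa,AS}. Azenhas, Gonz\'alez, Huang
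and Torres \cite{AGHT} reduce the finite types to the simply laced ones, and point
out that direct methods in general type have been little studied. In affine type
$A$ and level one, the Keys are given by the abacus algorithms of \cite{KLMW,AKT}.
In an abstract crystal, one can run the recursion of Hersh and Lenart \cite{HL}
through the vertices lying between $b$ and the source, or find $\kappa(b)$ by
trial with Kashiwara's membership test for $B_w(\nu)$.

\bigskip

The purpose of this paper is to remove both the restriction to the principal
component and the need for $R$-matrices and fundamental Keys. Our main result,
Theorem \ref{Th_main}, states that for \emph{every} vertex $u\otimes v$ of
$B(\lambda)\otimes B(\mu)$,
\[
\kappa(u\otimes v)=\kappa(u)\,\kappa(b_\lambda\otimes v')
\quad\text{and the lengths add,}
\]
where $b_\lambda\otimes v'$ is obtained by raising $u\otimes v$ along a reduced
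word of $\kappa(u)$. The factor $B(\mu)$ can be replaced by a crystal of paths of
arbitrary shape, or by a perfect Kirillov-Reshetikhin crystal of nonexceptional
type. There are three consequences.
\begin{itemize}
\item We determine exactly the components on which the right Key is still given
by the $R$-matrix (Theorem \ref{Th_R}). The principal component is one of them,
and we recover the theorem of \cite{JL}.
\item In any path model, a reduced word of $\kappa(b)$ is obtained by repeating
one step: find a wall through which the path first leaves the dominant chamber,
and apply the corresponding $\te_i^{\max}$ (Theorem \ref{Th_exit}). No shorter
sequence of such operators reaches the source, and the same run gives the left
Key.
\item We obtain the Keys on Young walls, on Kyoto paths of any level in the
nonexceptional affine types, and on Kyoto paths of level one in the exceptional
ones (Theorem \ref{Th_Kyoto}). This answers the question of \cite{JL} as far as
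the Keys are concerned. We give no new description of the $R$-matrices, which are
no longer needed.
\end{itemize}
The proof rests on a property of the Demazure atoms, that is, of the fibres of
$\kappa$. They can be disconnected \cite{HL}, but we show that any two vertices of
an atom become connected after dilatation, even when the first arrow of each
string is forbidden (Theorem \ref{Th_atoms}).

Some ingredients and special cases were known. The sets
$B_w(\lambda)\otimes B(\mu)$ decompose into Demazure crystals by work of
Lakshmibai, Littelmann and Magyar \cite{LLM} and Joseph \cite{Jo} (see also
\cite{Ko,Se}). For $B=B(\mu)$, Assertion 1 of Theorem \ref{Th_main} can be deduced
from this. Our rule is immediate for Lakshmibai-Seshadri paths, and in affine type
$A$ and level one it is essentially the roof lemma of \cite{KLMW} (see also
\cite{AKT}). Our formula for the left Key is a direct consequence of Kashiwara's
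results. As far as we know, the factorization, the general rule and the extension
to perfect crystals are new.

\bigskip

Section 2 collects the facts we need on Keys and paths. The factorization theorem
is proved in Section 3 and compared there with the $R$-matrix formula. Section 4
treats path models and finite types, and Section 5 the affine types.

\section{Background on Keys and paths}

\subsection{Crystals and the Weyl group}

We write $\alpha_i,h_i,\omega_i,s_i$ $(i\in I)$ for the simple roots, simple
coroots, fundamental weights and simple reflections, $P$ for the weight lattice
and $P_+$ for the dominant weights. We fix $\rho\in P_+$ with $\rho(h_i)=1$ for all
$i$. The strong Bruhat order is $\trianglelefteq$. We write $x\le w$, and call $x$
a \emph{prefix} of $w$, when $\ell(w)=\ell(x)+\ell(x^{-1}w)$. Two elements with a
common upper bound for this weak order have a join $\vee$ \cite[\S3.2]{BB}. We call
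$i$ a \emph{descent} of $w$ if $s_i\le w$. For $\nu\in P_+$, let $W^\nu$ be the set
of minimal representatives modulo the stabilizer of $\nu$. An index $i$ is a
descent of $w\in W^\nu$ if and only if $(w\nu)(h_i)<0$, and then $s_iw\in W^\nu$.

In all our crystals, $\varepsilon_i$ and $\varphi_i$ measure the distances to the
ends of the $i$-string. Isomorphisms are isomorphisms of coloured graphs. A
\emph{source} is a vertex at which all the $\varepsilon_i$ vanish. The source of
$B(\nu)$ is $b_\nu$, and $b_{w\nu}$ is the extremal vertex of weight $w\nu$. Set
\[
E_ib=\te_i^{\,\varepsilon_i(b)}b,\qquad F_ib=\tf_i^{\,\varphi_i(b)}b,\qquad
E_{\bi}=E_{i_l}\cdots E_{i_1}\ \text{ for }\bi=(i_1,\dots,i_l).
\]
The word $\bi$ \emph{raises} $b$ if $E_{\bi}b$ is a source. An arrow
$b\to\tf_ib$ is \emph{inner} if $\varepsilon_i(b)\ge1$.

We use Kashiwara's tensor product, which is opposite to that of \cite{JL}. Thus
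$\tf_i$ acts on the first factor of $u\otimes v$ if and only if
$\varphi_i(u)>\varepsilon_i(v)$, and $\te_i$ does so if and only if
$\varphi_i(u)\ge\varepsilon_i(v)$. The following facts are immediate.
\begin{enumerate}
\item[(T1)] We have $\varepsilon_i(u\otimes v)\ge\varepsilon_i(u)$ and
$E_i(u\otimes v)=E_iu\otimes\te_i^{\,\max(0,\varepsilon_i(v)-\varphi_i(u))}v$.
Dually, the second factor of $F_i(u\otimes v)$ is $F_iv$.
\item[(T2)] If $\tf_i$ acts on $u$, then $\varepsilon_i(u\otimes v)=\varepsilon_i(u)$.
If it acts on $v$, then $\varphi_i(u\otimes v)=\varphi_i(v)$.
\end{enumerate}

\subsection{Dilatation and Keys}

An \emph{$m$-dilatation} is a map of crystals $S_m:B\to B_m$ which multiplies
$\varepsilon_i$ and $\varphi_i$ by $m$ and satisfies $S_m\te_i=\te_i^{\,m}S_m$ and
$S_m\tf_i=\tf_i^{\,m}S_m$. A tensor product of $m$-dilatations is an
$m$-dilatation. We regard $B(m\nu)$ as the component of $b_\nu^{\otimes m}$ in
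$B(\nu)^{\otimes m}$. ``For $m$ sufficiently divisible'' means for all the
multiples of some positive integer.

\begin{theorem}[Kashiwara, Littelmann; see \cite{K2,K3,L1} and {\cite[\S2]{JL}}]
There is a unique $m$-dilatation $S_m:B(\nu)\to B(m\nu)$, and
$S_m(b_{w\nu})=b_{w\nu}^{\otimes m}$. For $b\in B(\nu)$ and $m$ sufficiently
divisible, $S_m(b)$ is a tensor product of extremal vertices whose first factor
$K^+(b)$ and last factor $K^-(b)$ do not depend on $m$. Write
$K^+(b)=b_{\kappa(b)\nu}$ and $K^-(b)=b_{\kappa^-(b)\nu}$ with
$\kappa(b),\kappa^-(b)\in W^\nu$. Then $b\in B_w(\nu)$ if and only if
$\kappa(b)\trianglelefteq w$.
\end{theorem}

The vertices $K^+(b)$ and $K^-(b)$ are the right and left Keys, denoted $K^R(b)$
and $K^L(b)$ in \cite{JL}. Since dilatations compose, we have
$\kappa(S_mb)=\kappa(b)$. For the same reason, given $N$, the first $N$ factors of
$S_m(b)$ are all equal to $K^+(b)$ when $m$ is sufficiently divisible. The Keys of
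a vertex of any crystal are taken in its connected component, when this is
isomorphic to some $B(\nu)$. The next two lemmas are standard.

\begin{lemma}\label{Lem_right}
Let $b\in B(\nu)$ and $w=\kappa(b)$.
\begin{enumerate}
\item If $i$ is a descent of $w$, then $\varepsilon_i(b)>0$ and
$\kappa(E_ib)=s_iw$. Otherwise $\kappa(E_ib)=w$. If $b$ is extremal, every $i$ with
$\varepsilon_i(b)>0$ is a descent of $w$.
\item The map $\kappa$ is constant along inner arrows.
\item Every reduced word of an element $z\trianglerighteq w$ raises $b$. The
shortest words raising $b$ are exactly the reduced words of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply (T1) to $S_m(b)=K^+(b)\otimes c$. We get $K^+(E_ib)=E_iK^+(b)$ and
$m\varepsilon_i(b)\ge\varepsilon_i(K^+(b))$, which gives 1. If
$\varepsilon_i(b)\ge1$ and $m>\varepsilon_i(K^+(b))$, then by (T2) the operator
$\tf_i^{\,m}$ does not modify the first factor of $S_m(b)$. This gives 2. Assertion
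3 follows from 1, the lifting property of the Bruhat order, and the fact that
$\kappa(b)=1$ only for $b=b_\nu$.
\end{proof}

\begin{lemma}\label{Lem_left}
We have $K^-(F_ib)=F_iK^-(b)$, and $K^-(\tf_ib)=K^-(b)$ when $\varphi_i(b)\ge2$.
Consequently, let $(i_1,\dots,i_l)$ raise $b$, and let $(j_1,\dots,j_q)$ be the
subword of the letters $i_k$ such that
$\varphi_{i_k}(E_{i_{k-1}}\cdots E_{i_1}b)=0$. Then
\[
K^-(b)=F_{j_1}\cdots F_{j_q}\,b_\nu .
\]
\end{lemma}

\begin{proof}
For the first sentence, argue as above with the last factor of $S_m(b)$. For the
second, go down from $b_\nu$ to $b$ one string at a time. The left Key changes by
$F_{i_k}$ if we stop at the end of the $i_k$-string, and is unchanged otherwise.
\end{proof}

Thus a shortest word raising $b$ determines both Keys, and the problem is to find
such a word.

\subsection{Littelmann paths}\label{subsec_paths}

A path is a rational piecewise linear map $\pi$ on $[0,1]$ with $\pi(0)=0$ and
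$\pi(1)\in P$, taken up to reparametrization. It is \emph{dominant} if it stays in
the dominant chamber. Write $H_i(t)=\pi(t)(h_i)$, and let $\pi_\gamma$ be the
straight path ending at $\gamma\in P$. We use the following results of Littelmann
\cite{L2}, together with the identification of his crystals with the $B(\nu)$
\cite{K2}.
\begin{enumerate}
\item[(L1)] Under the root operators, $\pi_\gamma$ generates the crystal
$\BB(\gamma)$ of Lakshmibai-Seshadri (LS) paths of shape $\gamma$. Tensor products
of these LS crystals are realized by concatenation of paths.
\item[(L2)] A dominant path $\eta$ generates a crystal $\BB(\eta)\simeq B(\eta(1))$.
In $\BB(\nu)\simeq B(\nu)$, the vertex $b_{w\nu}$ is $\pi_{w\nu}$.
\item[(L3)] In all these crystals, $\pi\mapsto m\pi$ is an $m$-dilatation, and
\[
\varepsilon_i(\pi)=-\min H_i,\qquad \varphi_i(\pi)=H_i(1)-\min H_i,\qquad
(E_i\pi)(t)=\pi(t)-\Big(\min_{s\le t}H_i(s)\Big)\alpha_i .
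\]
\end{enumerate}
The operator $\te_j$ adds a nonnegative multiple of $\alpha_j$ to each point of a
path. Hence in $B(\mu)$ we have
\begin{equation}\label{eps_mono}
\varepsilon_i(\te_jv)\ge\varepsilon_i(v)\qquad(i\ne j,\ \te_jv\neq0).
\end{equation}
We also need the following folding argument, of the kind used in the path-model
proof of the PRV conjecture \cite{L1}.

\begin{lemma}\label{Lem_fold}
Let $\pi$ be a concatenation of LS paths which is dominant on $[0,t_0]$ and affine
on $[t_0,1]$. Assume $\pi(1)=x\lambda$ with $\lambda\in P_+$ and $x\in W^\lambda$.
Then there is a reduced word $(i_1,\dots,i_l)$ of $x$ which raises $\pi$ to a
dominant path ending at $\lambda$, and such that
$\varphi_{i_k}(E_{i_{k-1}}\cdots E_{i_1}\pi)=0$ for all $k$. In particular, $\pi$
is an extremal vertex of its component and $\kappa(\pi)=x$.
\end{lemma}

\begin{proof}
If $x=1$, then $\pi$ is dominant by convexity. Otherwise, let $t_1\in[t_0,1[$ be
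maximal such that $\pi$ is dominant on $[0,t_1]$. For some $i$, the function $H_i$
vanishes at $t_1$ and is strictly decreasing on $[t_1,1]$. Then $i$ is a descent of
$x$ and $\varphi_i(\pi)=0$. By (L3), $E_i\pi$ agrees with $\pi$ on $[0,t_1]$ and
with $s_i\pi$ on $[t_1,1]$. So $E_i\pi$ satisfies the hypotheses with $s_ix$ in
place of $x$, and we conclude by induction on $\ell(x)$.
\end{proof}

\section{Keys on an arbitrary component}

\subsection{Demazure atoms and dilatation}

Starting from a vertex of $B(\nu)$, let us follow inner arrows backwards as long
as possible. In other words, we apply operators $\te_i$, but only to vertices with
$\varepsilon_i\ge2$. These moves are exactly the actions of the $\te_i$ on the
subset $b_\rho\otimes B(\nu)$ of $B(\rho)\otimes B(\nu)$. Therefore the process
started at $b$ stops at a vertex $T(b)$ independent of the choices made:
$b_\rho\otimes T(b)$ is the source of the component of $b_\rho\otimes b$.

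\begin{theorem}\label{Th_atoms}
Let $b\in B(\nu)$ and $w=\kappa(b)$. For $m$ sufficiently divisible,
\[
T(S_mb)=T(S_mb_{w\nu}),\qquad\text{and this vertex has weight }\
m\nu-\rho+w^{-1}\rho .
\]
In particular, two vertices of $B(\nu)$ have the same right Key if and only if,
for some $m$, their images in $B(m\nu)$ are connected by inner arrows.
\end{theorem}

\begin{proof}
If $\nu(h_j)=0$, then $wh_j$ is a positive coroot because $w\in W^\nu$, so
$(w^{-1}\rho)(h_j)>0$. We can therefore fix $N$, depending only on $w$ and $\nu$,
such that $\lambda=w^{-1}\rho+N\nu$ is regular dominant. The vertex
$z=b_\rho\otimes b_{w\nu}^{\otimes N}$ is the concatenation of $\pi_\rho$ and
$\pi_{Nw\nu}$, and it ends at $w\lambda$. Let $\bi$ be the reduced word of $w$ that
Lemma \ref{Lem_fold} attaches to $z$.

For $m$ sufficiently divisible, we have $S_m(b)=b_{w\nu}^{\otimes N}\otimes c$ with
$c\in B(\nu)^{\otimes(m-N)}$. By (T1), $E_i(u\otimes v)=E_iu\otimes E_iv$ whenever
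$\varphi_i(u)=0$. This condition holds at each step when we apply $E_{\bi}$ to
$u=b_{w\nu}^{\otimes N}$, since $\bi$ is a reduced word of $w$. It also holds at
each step for $u=z$, by Lemma \ref{Lem_fold}. Thus
\[
E_{\bi}S_m(b)=b_\nu^{\otimes N}\otimes E_{\bi}c
\qquad\text{and}\qquad
E_{\bi}\big(b_\rho\otimes S_m(b)\big)=E_{\bi}z\otimes E_{\bi}c .
\]
The word $\bi$ raises $S_m(b)$ by Lemma \ref{Lem_right}, so the first equality
gives $E_{\bi}c=b_\nu^{\otimes(m-N)}$. The second then shows that the source of the
component of $b_\rho\otimes S_m(b)$ is $E_{\bi}z\otimes b_\nu^{\otimes(m-N)}$. This
vertex depends only on $w$ and $m$, and its weight is $w^{-1}\rho+m\nu$.

It follows that two vertices with the same right Key are connected by inner arrows
after dilatation. The converse is Assertion 2 of Lemma \ref{Lem_right}.
\end{proof}

\begin{example}
The dilatation is necessary. In type $A_2$ with $\nu=2\omega_2$, the vertices
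$\tf_1\tf_2b_\nu$ and $\tf_1\tf_2^{\,2}b_\nu$ both have $\kappa=s_1s_2$. Both are
fixed by $T$, so they are not connected by inner arrows.
\end{example}

\subsection{The factorization theorem}

\begin{definition}
Let $B$ be a crystal. A connected component $C\simeq B(\nu)$ of
$B(\lambda)\otimes B$ is \emph{dilatable} if, for every $m\ge1$, there is an
$m$-dilatation $S_m:B\to B_m$ such that the component of $B(m\lambda)\otimes B_m$
containing $(S_m\otimes S_m)(C)$ is isomorphic to $B(m\nu)$.
\end{definition}

\begin{lemma}\label{Lem_dil}
If $B$ is a tensor product of LS crystals, every component of
$B(\lambda)\otimes B$ which has a source is dilatable. In particular, all the
components of $B(\lambda)\otimes B(\mu)$ are dilatable.
\end{lemma}

\begin{proof}
The source is a dominant path $\eta$. The path $m\eta$ is also dominant, so the
claim follows from (L2) and (L3).
\end{proof}

\begin{theorem}\label{Th_main}
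Let $C\simeq B(\nu)$ be any component of $B(\lambda)\otimes B(\mu)$ or, more
generally, a dilatable component of $B(\lambda)\otimes B$. Let
$b=u\otimes v\in C$.
\begin{enumerate}
\item On $C$, the element $\kappa(u)$ depends only on $\kappa(b)$.
\item The element $\kappa(u)$ is a prefix of $\kappa(b)$. More precisely, if $\bi$
is a reduced word of $\kappa(u)$, then $E_{\bi}b=b_\lambda\otimes v'$ for some
$v'$, and
\[
\kappa(b)=\kappa(u)\,\kappa(b_\lambda\otimes v'),\qquad
\ell(\kappa(b))=\ell(\kappa(u))+\ell(\kappa(b_\lambda\otimes v')).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $b^\circ=u^\circ\otimes v^\circ\in C$ satisfy $\kappa(b^\circ)=\kappa(b)$.
For each $m$, the map $S_m\otimes S_m$ is an $m$-dilatation from $C$ to a component
$C_m\simeq B(m\nu)$, so it is the dilatation $B(\nu)\to B(m\nu)$. By Theorem
\ref{Th_atoms}, we can choose $m$ such that $S_mu\otimes S_mv$ and
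$S_mu^\circ\otimes S_mv^\circ$ are connected by inner arrows of $C_m$.

By (T2), an inner arrow of $C_m$ either fixes the first factor or moves it along
an inner arrow of $B(m\lambda)$. In both cases the right Key of the first factor is
unchanged, by Lemma \ref{Lem_right}. Hence
$\kappa(u)=\kappa(S_mu)=\kappa(S_mu^\circ)=\kappa(u^\circ)$.

2. We first show that every descent $i$ of $\kappa(u)$ is a descent of $\kappa(b)$.
Take $b^\circ=K^+(b)$ in Assertion 1. Then $i$ is a descent of $\kappa(u^\circ)$,
so $\varepsilon_i(b^\circ)\ge\varepsilon_i(u^\circ)>0$. Since $b^\circ$ is
extremal, $i$ is a descent of $\kappa(b^\circ)=\kappa(b)$.

Now let $i$ be the first letter of $\bi$. By (T1), the first factor of $E_ib$ is
$E_iu$. By Lemma \ref{Lem_right}, we have $\kappa(E_iu)=s_i\kappa(u)$ and
$\kappa(E_ib)=s_i\kappa(b)$, and both lengths drop by one. We conclude by induction
on $\ell(\kappa(u))$.
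\end{proof}

\begin{corollary}
For any vertex $b_1\otimes\cdots\otimes b_n$ of a tensor product of highest weight
crystals,
\[
\kappa(b_1)\le\kappa(b_1\otimes b_2)\le\cdots\le\kappa(b_1\otimes\cdots\otimes b_n).
\]
\end{corollary}

\subsection{Keys and combinatorial $R$-matrices}

Let $C\simeq B(\nu)$ be a component of $B(\lambda)\otimes B(\mu)$, with source
$b_\lambda\otimes v_0$. We say that $i\in I$ is \emph{tight} for $C$ if
$\nu(h_i)>0$ and $\varepsilon_i(v_0)=\lambda(h_i)$. Equivalently,
$\tf_i(b_\lambda\otimes v_0)$ is nonzero and its first factor is $b_\lambda$. Let
$\widetilde C$ be any component of $B(\mu)\otimes B(\lambda)$ isomorphic to $C$.
Denote by $\widetilde v\otimes\widetilde u\in\widetilde C$ the image of
$b=u\otimes v\in C$.

\begin{theorem}\label{Th_R}
\
\begin{enumerate}
\item Let $\nu(h_i)>0$. We have $\kappa(b)\omega_i=\kappa(u)\omega_i$ for all
$b\in C$ if and only if $i$ is not tight for $C$.
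\item For all $b\in C$, the join $\kappa(u)\vee\kappa(\widetilde v)$ exists and is
a prefix of $\kappa(b)$. We have
\[
\kappa(b)=\kappa(u)\vee\kappa(\widetilde v)\quad\text{for all }b\in C
\]
if and only if no index is tight for both $C$ and $\widetilde C$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $i$ is tight for $C$, the vertex $b=\tf_i(b_\lambda\otimes v_0)$ has
$\kappa(b)=s_i$ and $\kappa(u)=1$. If $i$ is also tight for $\widetilde C$, then
$\kappa(\widetilde v)=1$ as well. This proves that both conditions are necessary.

1. Write $\kappa(b)=\kappa(u)x$ with $x=\kappa(b_\lambda\otimes v')$, as in Theorem
\ref{Th_main}. Raise $b_\lambda\otimes v'$ along a reduced word of $x$. All the
operators act nontrivially, and on the second factor. Suppose that the letter $i$
occurs. Just after its last occurrence, the second factor has
$\varepsilon_i=\lambda(h_i)$. Then \eqref{eps_mono} gives
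$\varepsilon_i(v_0)\ge\lambda(h_i)$, and equality holds because
$b_\lambda\otimes v_0$ is a source. So if $i$ is not tight, the letter $i$ does not
occur and $x\omega_i=\omega_i$.

2. By Theorem \ref{Th_main}, $\kappa(b)$ is an upper bound of $\kappa(u)$ and
$\kappa(\widetilde v)$. Their join $z$ therefore exists and satisfies
$z\le\kappa(b)$. Let $\bi$ be a reduced word of $z$, and set $b'=E_{\bi}b$. By Lemma
\ref{Lem_right}, $\kappa(b')=z^{-1}\kappa(b)$, and $\bi$ raises both $u$ and
$\widetilde v$. So the first factor of $b'$ is $b_\lambda$, and the first factor of
its image in $\widetilde C$ is $b_\mu$. The operators $\te_j$ preserve these two
properties. If $z\neq\kappa(b)$, then $b'$ is not the source, and they bring $b'$
to some vertex $\tf_i(b_\lambda\otimes v_0)$. This index $i$ is tight for both $C$
and $\widetilde C$.
\end{proof}

The left Keys are simpler.

\begin{proposition}\label{Prop_left}
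Let $b=u\otimes v\in C$, and let $(j_1,\dots,j_q)$ be the subword attached by Lemma
\ref{Lem_left} to a word raising $b$. Then $K^-(v)=F_{j_1}\cdots F_{j_q}K^-(v_0)$.
Hence, when $\nu(h_i)>0$ and $\mu(h_i)>0$, we have
$\kappa^-(b)\omega_i=\kappa^-(v)\omega_i$ for all $b\in C$ if and only if
$\kappa^-(v_0)\omega_i=\omega_i$.
\end{proposition}

\begin{proof}
Go down from the source to $b$ one string at a time. If we stop at the end of a
$j$-string, then $F_j$ is applied to the second factor by (T1), and therefore to
its left Key. Otherwise, each arrow used starts at a vertex with $\varphi_j\ge2$.
The left Key of the second factor is then unchanged, by (T2) and Lemma
\ref{Lem_left}. The last assertion follows because, for $\theta\in P_+$ with
$\theta(h_i)>0$, the map $b_{x\theta}\mapsto b_{x\omega_i}$ commutes with the
$F_j$.
\end{proof}

\begin{remark}
On the principal component we have $v_0=b_\mu$, so a tight index satisfies
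$\lambda(h_i)=0$. Assertion 1 of Theorem \ref{Th_R}, applied to $C$ and
$\widetilde C$, gives $\kappa(b)\lambda=\kappa(u)\lambda$ and
$\kappa(b)\mu=\kappa(\widetilde v)\mu$. Together with Proposition \ref{Prop_left},
this yields
\[
K^+(b)=K^+(u)\otimes K^+(\widetilde v),\qquad
K^-(b)=K^-(\widetilde u)\otimes K^-(v),
\]
which is \cite[Theorem 3.6]{JL} in our conventions. On the other hand, in type
$A_2$ the index $2$ is tight for the component $B(\omega_2)$ of
$B(\omega_1)^{\otimes2}$. There the Keys of $u$ and $\widetilde v$ do not determine
that of $b$, as the vertices $1\otimes2$ and $1\otimes3$ show.
\end{remark}

\section{Computation of the Keys in path models and finite types}

\subsection{The first exit rule}

\begin{theorem}\label{Th_exit}
Let $\eta$ be any dominant path and let $\pi\in\BB(\eta)$, $\pi\ne\eta$. Choose
rational numbers $0=t_0<\dots<t_r=1$ such that $\pi$ is affine on each
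$[t_{j-1},t_j]$. Let $k$ be minimal such that $\pi(t_k)$ is not dominant. Then
every $i$ with $\pi(t_k)(h_i)<0$ is a descent of $\kappa(\pi)$.

Consequently, if we apply $E_i$ for such an $i$ and repeat until $\eta$ is reached,
the successive colours form a reduced word of $\kappa(\pi)$. No shorter word raises
$\pi$.
\end{theorem}

\begin{proof}
Replacing $\pi$ and $\eta$ by multiples does not change $\kappa(\pi)$, so we may
assume that all the $\pi(t_j)$ lie in $P$. Cut $\pi$ at time $t_k$ into two paths
$\pi'$ and $\pi''$. They are concatenations of straight paths with endpoints in
$P$. Hence they belong to tensor products $B'$ and $B''$ of LS crystals, and
$\pi=\pi'\otimes\pi''$.

By (T1), a word raising $\pi$ also raises $\pi'$. The component of $\pi'$ thus
contains a dominant path, and is isomorphic to some $B(\lambda)$. By Lemma
\ref{Lem_dil}, $\BB(\eta)$ is a dilatable component of $B(\lambda)\otimes B''$.
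Theorem \ref{Th_main} gives $\kappa(\pi')\le\kappa(\pi)$.

The path $\pi'$ is dominant up to time $t_{k-1}$ and affine afterwards. Its
endpoint is a weight of $B(\lambda)$, hence is $W$-conjugate to a dominant weight.
So $\pi'$ is extremal by Lemma \ref{Lem_fold}. If $\pi(t_k)(h_i)<0$, then
$\varepsilon_i(\pi')>0$. Therefore $i$ is a descent of $\kappa(\pi')$, and hence of
$\kappa(\pi)$. The last assertions follow from Lemma \ref{Lem_right}.
\end{proof}

For small factors, the paths can be forgotten. Call an LS crystal \emph{thin} if
each of its vertices either is a straight path or has $\varepsilon_i>0$ for at most
one $i$.

\begin{corollary}\label{Cor_thin}
Let $b=b_1\otimes\cdots\otimes b_n$ be a concatenation of LS paths whose component
has a source. Let $k$ be minimal such that $b_1\otimes\cdots\otimes b_k$ is not a
source, and assume that $b_k$ belongs to a thin crystal. Then every $i$ with
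$\varepsilon_i(b_1\otimes\cdots\otimes b_k)>0$ is a descent of $\kappa(b)$.
\end{corollary}

\begin{proof}
The path $b$ first leaves the dominant chamber within $b_k$. If $b_k$ is straight,
apply Theorem \ref{Th_exit} at its endpoint. Otherwise only one $H_i$ takes
negative values on the first $k$ factors, and this $i$ is the one given by Theorem
\ref{Th_exit}.
\end{proof}

\subsection{Finite types}

The minuscule and quasi-minuscule crystals are thin. Indeed, their vertices of
nonzero weight are extremal, and each vertex of weight zero lies on a single
nontrivial string. In every finite type, each $B(\nu)$ is a component of a tensor
product of such crystals. Corollary \ref{Cor_thin} and Lemma \ref{Lem_left} thus
compute both Keys of any word in these letters, with one rule for the classical
and exceptional types. This includes the reading words of the Kashiwara-Nakashima
tableaux.

\begin{example}
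Consider the tableau with rows $122$, $344$, $45$ from \cite[Example 4.1]{JL}, for
which $\nu=(3,3,2,0,0)$. We read its columns downwards, from right to left. At each
step we underline the last letter of the shortest prefix which is not a source:
\begin{align*}
\underline24245134&\xrightarrow{E_1}1\underline4145134
\xrightarrow{E_3}1\underline3135134
\xrightarrow{E_2}1212\underline5124\\
&\xrightarrow{E_4}1212\underline4124
\xrightarrow{E_3}12123123 .
\end{align*}
So $\kappa=s_1s_3s_2s_4s_3$, and the right Key has content $(0,3,0,3,2)$. The
second, third and fifth steps start at the end of a string. The left Key is
therefore $F_3F_2F_3b_\nu$, of content $(3,0,2,3,0)$. These are the two tableaux
obtained in \cite{JL} by the Jeu de Taquin.
\end{example}

\section{Computation of the Keys in affine types}

\subsection{Perfect crystals}

Let $\mathfrak g$ be of affine type, let $B$ be a perfect crystal of level $l$, and
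let $\Lambda=\Lambda^{(0)}$ be a dominant weight of level $l$. By \cite{KMN} (see
also \cite[Chapter 10]{HK}), there are dominant weights $\Lambda^{(k)}$ of level
$l$, vertices $g_k\in B$ and isomorphisms
\begin{equation}\label{Kyoto}
B(\Lambda^{(k-1)})\simeq B(\Lambda^{(k)})\otimes B,\qquad
b_{\Lambda^{(k-1)}}\mapsto b_{\Lambda^{(k)}}\otimes g_k\qquad(k\ge1),
\end{equation}
where $\varphi_i(g_k)=\Lambda^{(k-1)}(h_i)$ and
$\varepsilon_i(g_k)=\Lambda^{(k)}(h_i)$. They identify $B(\Lambda)$ with the set of
\emph{Kyoto paths} $p=\cdots\otimes p_2\otimes p_1$ such that $p_k=g_k$ for $k$
large. We assume that $B$ is of one of the following two kinds.
\begin{enumerate}
\item[(a)] The type is nonexceptional, and $B=B^{r,s}$ is any perfect
Kirillov-Reshetikhin crystal.
\item[(b)] The type is arbitrary, and $B=B^{r,1}$ is the crystal of a level zero
fundamental representation and is perfect.
\end{enumerate}
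Case (a) provides all levels. Case (b) contains the level one crystal of
\cite{BFKL} in each exceptional type.

\begin{lemma}\label{Lem_perfect}
In both cases, the connected crystal $B(\Lambda^{(k)})\otimes B$ is dilatable.
\end{lemma}

\begin{proof}
(a) Okado \cite{O} proved that there is an $m$-dilatation $B^{r,s}\to B^{r,ms}$. By
\cite{FOS}, $B^{r,s}$ is perfect exactly when $s$ is a multiple of a constant
$c_r$, and its level is then $s/c_r$. So $B^{r,ms}$ is perfect of level $ml$. By
\eqref{Kyoto}, $B(m\Lambda^{(k)})\otimes B^{r,ms}$ is a highest weight crystal. Its
source is the image of the source of $B(\Lambda^{(k)})\otimes B$, so it is
isomorphic to $B(m\Lambda^{(k-1)})$.

(b) By Naito and Sagaki \cite{NS}, $B^{r,1}$ is the reduction modulo the null root
$\delta$ of the LS crystal $\BB(\varpi_r)$, where $\varpi_r$ is the level zero
fundamental weight. Take for $B_m$ the reduction of $\BB(m\varpi_r)$. Reduction
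commutes with the crystal operators and preserves $\varepsilon_i$ and $\varphi_i$.
It is therefore injective on any component isomorphic to some $B(\nu)$, since two
vertices with the same image are brought to the source by the same operators. The
claim now follows from Lemma \ref{Lem_dil}.
\end{proof}

The next theorem shows that the Key is found by treating the factors of $p$ one at
a time, from the left. At each stage the colours are chosen inside the finite
crystal $B$, without looking at the other factors.

\begin{theorem}\label{Th_Kyoto}
Let $p\ne b_\Lambda$ be a Kyoto path, and let $k$ be maximal such that
$p_k\ne g_k$. For $v\in B$, set
\[
M_i(v)=\te_i^{\,\max(0,\,\varepsilon_i(v)-\varepsilon_i(g_k))}v .
\]
Let $\bi=(i_1,\dots,i_q)$ be a shortest word such that
$M_{i_q}\cdots M_{i_1}(p_k)=g_k$, and set $p'=E_{\bi}p$. Then $p'_j=g_j$ for all
$j\ge k$, and
\[
\kappa(p)=s_{i_1}\cdots s_{i_q}\,\kappa(p'),\qquad
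\ell(\kappa(p))=q+\ell(\kappa(p')).
\]
After at most $k$ such stages we thus obtain a reduced word of $\kappa(p)$, and
Lemma \ref{Lem_left} gives $K^-(p)$.
\end{theorem}

\begin{proof}
Set $u_j=\cdots\otimes p_{j+1}\otimes p_j\in B(\Lambda^{(j-1)})$, so that
$u_j=u_{j+1}\otimes p_j$ under \eqref{Kyoto}. By Lemma \ref{Lem_perfect} and
Theorem \ref{Th_main},
\[
\kappa(u_k)\le\kappa(u_{k-1})\le\cdots\le\kappa(u_1)=\kappa(p).
\]
We have $u_k=b_{\Lambda^{(k)}}\otimes p_k$, and
$E_i(b_{\Lambda^{(k)}}\otimes v)=b_{\Lambda^{(k)}}\otimes M_i(v)$ by (T1). So $\bi$
is a shortest word raising $u_k$, that is, a reduced word of $\kappa(u_k)$. It is
then the beginning of a reduced word of $\kappa(p)$, and Lemma \ref{Lem_right}
gives the two equalities. By (T1), the factors of $p'$ of index at least $k$ form
$E_{\bi}u_k$, which is the source.
\end{proof}

\begin{corollary}
For every $\Lambda$ of level $l$ and every $n$, the set
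$b_{\Lambda^{(n)}}\otimes B^{\otimes n}$ is a union of Demazure atoms of
$B(\Lambda)$.
\end{corollary}

\begin{proof}
This set is defined by $\kappa(u_{n+1})=1$. By Assertion 1 of Theorem
\ref{Th_main}, applied $n$ times, $\kappa(u_{n+1})$ depends only on $\kappa(p)$.
\end{proof}

In case (a) with $\Lambda^{(n)}=l\omega_0$, this set is known to be a single
Demazure crystal \cite{ST}.

\subsection{Young walls}

In types $A_n^{(1)}$, $B_n^{(1)}$, $D_n^{(1)}$, $A_{2n-1}^{(2)}$, $A_{2n}^{(2)}$ and
$D_{n+1}^{(2)}$, the crystals of level one are realized by reduced proper Young
walls \cite{Ka}, \cite[Chapter 11]{HK}. Reading the top of each column turns a wall
into a Kyoto path for $B=B^{1,1}$. For these crystals, no search for a shortest
word is needed.

\begin{corollary}\label{Cor_walls}
Let $p\neq b_\Lambda$ be the Kyoto path of a reduced proper Young wall, and let $k$
be maximal such that $p_k\ne g_k$. Then every $i$ with
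$\varepsilon_i(p_k)>\varepsilon_i(g_k)$ is a descent of $\kappa(p)$. Applying $E_i$
and repeating yields a reduced word of $\kappa(p)$.
\end{corollary}

\begin{proof}
The vertices of $B^{1,1}$ of nonzero weight are extremal, so they lift to straight
paths in $\BB(\varpi_1)$. Each vertex of weight zero has $\varepsilon_i>0$ for a
single $i$. Hence $\BB(\varpi_1)$ is thin. As in the proof of Lemma
\ref{Lem_perfect}, lift $b_{\Lambda^{(k)}}\otimes p_k\otimes\cdots\otimes p_1$ to a
concatenation of LS paths, and apply Corollary \ref{Cor_thin}.
\end{proof}

\begin{example}
In type $D_3^{(2)}$, the crystal $B^{1,1}$ is
\[
1\xrightarrow{1}2\xrightarrow{2}0\xrightarrow{2}\bar2\xrightarrow{1}\bar1
\xrightarrow{0}\emptyset\xrightarrow{0}1 .
\]
For $\Lambda=\omega_0$, all the $g_k$ equal $\emptyset$, and we omit the leading
factors $\emptyset$. For $p=2\otimes1\otimes\bar1$, Corollary \ref{Cor_walls} gives
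\begin{align*}
2\otimes1\otimes\bar1&\xrightarrow{E_1}1\otimes1\otimes\bar1
\xrightarrow{E_0}\bar1\otimes\bar1\xrightarrow{E_1}\bar2\otimes\bar2
\xrightarrow{E_2}2\otimes2\xrightarrow{E_1}1\otimes1\\
&\xrightarrow{E_0}\bar1\xrightarrow{E_1}\bar2\xrightarrow{E_2}2
\xrightarrow{E_1}1\xrightarrow{E_0}b_\Lambda .
\end{align*}
So $\kappa(p)=s_1s_0s_1s_2s_1s_0s_1s_2s_1s_0$ and $K^+(p)=2\otimes2\otimes2$. Every
step but the second starts at the end of a string, which gives
$K^-(p)=\bar1\otimes\bar1$. The choice of the colours matters: we have
$\varepsilon_0(p)=1$, but $0$ is not a descent of $\kappa(p)$.
\end{example}

\begin{remark}
The dilatability hypothesis of Theorem \ref{Th_main} is automatic for tensor
products of highest weight crystals. We do not know whether it can be dropped for
an arbitrary crystal $B$. In particular, for the perfect crystals $B^{r,s}$ of
exceptional type with $s>1$, our proof of Theorem \ref{Th_Kyoto} requires the
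analogues of the results of \cite{O,FOS}. This concerns only the choice of the
model, since Theorem \ref{Th_exit} applies to all the crystals $B(\Lambda)$ of
these types in any path realization.
\end{remark}

\end{document}
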